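\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An Elementary Construction of Smooth Solutions of the One-Dimensional Compressible Euler Equation with Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytropic gas resting on a floor under constant gravity touches the vacuum at a finite height, and the equation linearized at this equilibrium has time periodic solutions. Hsu, Lin, Makino and Yang proved by the Nash-Moser theorem that, on any fixed time interval, the formal expansion starting from such an oscillation approximates a true smooth solution to any prescribed order. We give a short, self-contained proof of their theorem. The problem is rewritten as an integral equation for the pressure, and the integral is replaced by a Riemann sum. One estimate, involving only time derivatives, gives both the lifespan and the smoothness. The tools are the existence theorem for ordinary differential equations, Gronwall's inequality and the Arzel\`a-Ascoli theorem. The proof covers every adiabatic exponent $\gamma>1$ and bounds all derivatives of the error.
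\end{abstract}

\section{Introduction}

We consider a gas above a rigid floor $x=0$, whose density $\rho$ and velocity $u$ obey the compressible Euler equations
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P)_x=-g\rho,\qquad \rho u|_{x=0}=0 .
\]
The pressure is $P=A\rho^\gamma$, where $A,g>0$ and $\gamma>1$. Put
\[
\mu=\frac N2=\frac{\gamma}{\gamma-1}>1,\qquad z=1-x .
\]
After scaling we have $A=1/\gamma$ and $g=\mu-1$, and the equilibrium is $\bar\rho=z^{\mu-1}$, $\bar P=z^\mu/\gamma$ for $0\le z\le1$. Thus $z=0$ is the vacuum boundary and $z=1$ is the floor.

Let $y(t,z)$ be the displacement of the particle with equilibrium height $1-z$. Its density is $\bar\rho/(1+v)$ and its pressure is $\bar P-z^\mu G(v)$, where
\[
v=-\frac{\partial y}{\partial z},\qquad G(v)=\frac1\gamma\big(1-(1+v)^{-\gamma}\big).
\]
The equation of motion is therefore
\begin{equation}\label{E}
y_{tt}+\mathcal L\,G(v)=0,\qquad y|_{z=1}=0,\qquad\mbox{where }\ \mathcal L=z\frac{\partial}{\partial z}+\mu .
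\end{equation}
With $\triangle=\mathcal L\partial_z=z\partial_z^2+\frac N2\partial_z$, the differential equation in \eqref{E} reads
\[
y_{tt}-\triangle y=(G'(v)-1)\triangle y+\frac N2\big(vG'(v)-G(v)\big),
\]
which is equation (13) of Hsu, Lin, Makino and Yang \cite{HLMY}.

The main theorem of \cite{HLMY} concerns $1<\gamma\le2$, that is, real $N\ge4$. Start from a time periodic solution $y_1$ of the linearized problem and form the formal solution $\sum_k y_k\varepsilon^k$. The theorem states that, for any $T$ and $K$ and for small $\varepsilon$, problem \eqref{E} has a smooth solution on $[0,T]\times[0,1]$ of the form
\[
y=\sum_{k=1}^Ky_k(t,z)\varepsilon^k+O(\varepsilon^{K+1}).
\]
The difficulty is that at $z=0$ the quantity $v$ has the same order as $\triangle y$, so that the usual iteration loses derivatives. In \cite{HLMY} this is overcome by the Nash-Moser theorem, which requires a Hankel transform, Sobolev and Moser inequalities in non-integer dimension, and tame estimates for degenerate linear wave equations. Makino \cite{M1,M2} carried this method over to spherically symmetric motions.

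A second line of work rests on weighted energy estimates. Local well-posedness with a physical vacuum boundary was proved by Jang and Masmoudi \cite{JM} in adapted weighted spaces, and by Coutand and Shkoller \cite{CS} through a degenerate parabolic regularization and a higher order Hardy inequality. Along this line Jang \cite{J} justified time periodic approximations for gaseous stars. These works address the Cauchy problem or more complicated equations, which we do not treat.

Our purpose is to show that the theorem of \cite{HLMY} needs much less. Two integrations in $z$ turn \eqref{E} into
\[
\Lambda v_{tt}+G(v)=0,
\]
where $\Lambda$ is an explicit symmetric integral operator with a nonnegative kernel. The nonlinearity is now a pointwise relation between $v$ and the relative pressure drop $G(v)$, and no $z$-derivative is left. Replacing $\Lambda$ by a Riemann sum gives a system of ordinary differential equations. For this system we prove one lemma: \emph{if $k$ time derivatives of the pressure correction are bounded, then $k+1$ of them are $O(\varepsilon^{K+1})$}, provided $k$ is large. The gain in size gives existence up to time $T$, and the gain in order gives smoothness. No theory of linear wave equations is needed and no commutator in $z$ appears. The role of the Sobolev and Hardy inequalities is played by the elementary bound in Proposition \ref{disc}(3).

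Several ingredients are borrowed. The formal expansion, and the device of switching on the error at negative times, come from \cite{HLMY}. Estimating time derivatives first and recovering the rest from the equation is the scheme of Dafermos and Hrusa \cite{DH}, used at a vacuum boundary in \cite{CS}. For $\gamma=2$, Lannes and M\'etivier \cite{LM} take the relative pressure as an unknown in order to make the pressure term linear. Preston \cite{P} solved a related degenerate wave equation, that of a whip, as a limit of finite chains, using discrete Green functions. Our discretization is the classical Nystr\"om method. The contribution of this paper is to combine these ideas in the integral form above, where the whole analysis reduces to Lemma \ref{key}.

\section{Preparatory analysis of linear operators}

For $0\le z,r\le1$ let $\kappa(z,r)=1$ if $z\le r$, and $\kappa(z,r)=(r/z)^\mu$ if $r<z$. Define
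\[
\mathcal Mf(z)=\int_0^1\theta^{\mu-1}f(\theta z)\,d\theta,\qquad
\Lambda f(z)=\frac1\mu\int_0^1\kappa(z,r)f(r)\,dr .
\]
The operator $\mathcal M$ preserves smoothness, by differentiation under the integral sign.

\begin{proposition}\label{cont}
If $f\in C^1[0,1]$, then $\mathcal L\mathcal Mf=f$. If $f\in C[0,1]$, then $\Lambda f\in C^1[0,1]$ and
\begin{equation}\label{Lam}
\mathcal L\Lambda f(z)=\int_z^1f(r)\,dr,\qquad
\partial_z\Lambda f(z)=-\int_0^1\theta^\mu f(\theta z)\,d\theta .
\end{equation}
\end{proposition}
Proof. For $z>0$ we have $\mathcal L=z^{1-\mu}\partial_zz^\mu$ and $z^\mu\mathcal Mf=\int_0^zr^{\mu-1}f(r)\,dr$, which gives the first claim. By Fubini's theorem $\Lambda f=\mathcal M\big(\int_z^1f\big)$, and \eqref{Lam} follows. $\square$\medskip

Next we discretize $\Lambda$. For real functions on the grid $Z_n=\{\frac1n,\frac2n,\dots,1\}$ put
\[
(f_1|f_2)=\frac1n\sum_{z\in Z_n}z^\mu f_1(z)f_2(z),\qquad \|f\|=(f|f)^{1/2},\qquad |f|_\infty=\max_{Z_n}|f|,
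\]
and
\[
\Lambda_nf(z)=\frac1{\mu n}\sum_{r\in Z_n}\kappa(z,r)f(r)\qquad(0\le z\le1).
\]
Restricting $z$ to $Z_n$, we also regard $\Lambda_n$ as an $n\times n$ matrix. Its entries are nonnegative, so it preserves pointwise inequalities. We fix the integer $s=\lceil\mu\rceil+1$.

\begin{proposition}\label{disc}
For every $n$ and every $f:Z_n\to\mathbb R$ the following hold.
\begin{enumerate}
\item[{\rm(1)}] The matrix $\Lambda_n$ is symmetric and positive definite with respect to $(\cdot|\cdot)$.
\item[{\rm(2)}] On $[0,1]$, the function $\Lambda_nf$ is bounded by $|f|_\infty$ and has Lipschitz constant at most $|f|_\infty$.
\item[{\rm(3)}] $|\Lambda_n^sf|_\infty\le2^{s-1}\|f\|$.
\end{enumerate}
\end{proposition}
Proof. (1) Since $z^\mu\kappa(z,r)=\mu\int_0^{\min(z,r)}\xi^{\mu-1}d\xi$, we have
\[
(\Lambda_nf_1|f_2)=\int_0^1\xi^{\mu-1}\Big(\frac1n\sum_{r\ge\xi}f_1(r)\Big)\Big(\frac1n\sum_{z\ge\xi}f_2(z)\Big)d\xi .
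\]
This is symmetric and nonnegative for $f_1=f_2=f$. It then vanishes only if all the tail sums of $f$ vanish, that is, only if $f=0$.

(2) The bound follows from $0\le\kappa\le1$. The function $\Lambda_nf$ is continuous, and between grid points its derivative is $-\frac1{nz}\sum_{r<z}(r/z)^\mu f(r)$. This sum has at most $nz$ terms.

(3) For $0\le\alpha\le\mu$ we have $\kappa(z,r)\le(r/z)^\alpha$ on the grid, whence
\[
|z^\alpha\Lambda_nf|_\infty\le\frac1n\sum_{r\in Z_n}r^\alpha|f(r)| .
\]
Take first $\alpha=(s-1)/2$, which lies in $[\mu/2,\mu]$. By the Cauchy-Schwarz inequality the right-hand side is then at most $\|f\|$. For any $\alpha$, it is also at most $2|z^{\alpha+1/2}f|_\infty$, because $\frac1n\sum r^{-1/2}\le\int_0^1r^{-1/2}dr=2$. So each further application of $\Lambda_n$ lowers the exponent by $1/2$ at the cost of a factor $2$. After $s-1$ further applications the exponent is $0$. $\square$

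\section{Formal power series solution}

This section supplies the expansion to be justified. The entire function
\[
\Phi(z)=\sum_{l=0}^\infty\frac{(-z)^l}{l!\,\Gamma(\mu+l)}=z^{(1-\mu)/2}J_{\mu-1}(2\sqrt z)
\]
satisfies $\triangle\Phi=-\Phi$, and its positive zeros are given by those of the Bessel function $J_{\mu-1}$. Let $\omega>0$ satisfy $\Phi(\omega^2)=0$. For real constants $c_0,\theta_0$,
\[
y_1=c_0\sin(\omega t+\theta_0)\,\Phi(\omega^2z)
\]
is a time periodic solution of the linearized problem. Write $G(v)=v+\sum_{l\ge2}G_lv^l$ and $v_j=-\partial_zy_j$. The series $\sum_{k\ge1}y_k\varepsilon^k$ solves \eqref{E} formally if and only if, for each $k\ge1$,
\begin{equation}\label{rec}
(\partial_t^2-\triangle)y_k=-\mathcal L\sum_{l=2}^kG_l\sum_{j_1+\dots+j_l=k}v_{j_1}\cdots v_{j_l},\qquad y_k|_{z=1}=0 .
\end{equation}
These are the equations solved in Section 3 of \cite{HLMY}. For completeness we give a short proof that they can be solved.

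\begin{proposition}\label{formal}
Starting from $y_1$, the equations \eqref{rec} have real solutions $y_k$, each a finite sum of terms $t^de^{iq\omega t}f(z)$ with $f$ entire and with integers $0\le d\le k-1$, $|q|\le k$.
\end{proposition}
Proof. We use induction on $k$. For $k\ge2$ the right-hand side of \eqref{rec} is a sum of such terms with $d\le k-2$. Since we may take real parts at the end, it suffices to solve
\begin{equation}\label{lin}
(\partial_t^2-\triangle)y=t^de^{\sigma_0t}f(z),\qquad y|_{z=1}=0\qquad(\sigma_0=iq\omega)
\end{equation}
by $e^{\sigma_0t}$ times a polynomial in $t$ of degree at most $d+1$ with entire coefficients.

Put $\mathcal Jf(z)=\int_0^z\mathcal Mf$. Then $\triangle\mathcal Jf=f$, and by induction $|\mathcal J^lf(z)|\le\frac{|z|^l}{l!}\max_{|\xi|\le|z|}|f(\xi)|$. Hence $Y(\sigma,z)=-\sum_{l\ge0}\sigma^{2l}\mathcal J^{l+1}f(z)$ is entire in $(\sigma,z)$ and solves $(\sigma^2-\triangle)Y=f$. The function
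\[
X(\sigma,z)=Y(\sigma,z)-Y(\sigma,1)\frac{\Phi(-\sigma^2z)}{\Phi(-\sigma^2)}
\]
solves the same equation and vanishes at $z=1$. Its poles in $\sigma$ are at most simple, because $\Phi(0)\ne0$ and $\Phi$ solves a second order linear equation that is regular away from $0$. Therefore
\[
y=d!\,\mathop{\rm Res}_{\sigma=\sigma_0}\frac{e^{\sigma t}X(\sigma,z)}{(\sigma-\sigma_0)^{d+1}}
\]
solves \eqref{lin} and has the required form. $\square$\medskip

The $y_k$ are not unique. What follows applies to every choice of them, in particular to those of \cite{HLMY}.

\section{Construction of smooth solutions}

Fix $T>0$ and an integer $K\ge1$, and let $Q=[-1,T]\times[0,1]$.

\begin{theorem}\label{main}
Let $N>2$ be real, let $y_1,\dots,y_K\in C^\infty(Q)$ be real solutions of \eqref{rec}, and put $y^{(K)}=\sum_{k=1}^Ky_k\varepsilon^k$. There is $\varepsilon_1>0$ such that, for $|\varepsilon|\le\varepsilon_1$, problem \eqref{E} has a solution $y\in C^\infty([0,T]\times[0,1])$ with
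\[
\|y-y^{(K)}\|_{C^m([0,T]\times[0,1])}\le C_m|\varepsilon|^{K+1}\qquad\mbox{for every }m\ge0 .
\]
The number $\varepsilon_1$ does not depend on $m$, and $C_m$ does not depend on $\varepsilon$.
\end{theorem}

For $N\ge4$, the existence statement and the estimate with $m=0$ are Theorem 1 of \cite{HLMY}.

From now on $\delta=|\varepsilon|^{K+1}$. Constants may depend on $N$, $T$, $y_1,\dots,y_K$ and the number of derivatives taken, but never on $\varepsilon$ or $n$.

\subsection{Reduction to an integral equation}

Put $\bar v=-\partial_zy^{(K)}$ and $R=y^{(K)}_{tt}+\mathcal LG(\bar v)$. For small $\varepsilon$ the residual $R$ is smooth in $(t,z,\varepsilon)$, and by \eqref{rec} its Taylor coefficients in $\varepsilon$ vanish up to order $K$. So $R$ is $\varepsilon^{K+1}$ times a smooth function of $(t,z,\varepsilon)$. The same is true of
\[
h=\chi(t)\,\mathcal MR,
\]
where $\chi$ is a fixed smooth function with $\chi=0$ for $t\le-1/2$ and $\chi=1$ for $t\ge0$. We look for functions $w,p$ on $Q$ such that
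\begin{equation}\label{sys}
\Lambda w_{tt}+p=0,\qquad p=G(\bar v+w)-G(\bar v)+h .
\end{equation}

Suppose that $w,p$ are smooth solutions of \eqref{sys}, and put
\begin{equation}\label{defy}
y=y^{(K)}+\int_z^1w(t,r)\,dr .
\end{equation}
Then $y|_{z=1}=0$ and $-y_z=\bar v+w$. By Proposition \ref{cont},
\[
y_{tt}+\mathcal LG(\bar v+w)=y^{(K)}_{tt}+\mathcal L\Lambda w_{tt}+\mathcal L\big(G(\bar v)+p-h\big)=(1-\chi)R ,
\]
which vanishes for $t\ge0$. Thus \emph{it suffices to find a smooth solution of \eqref{sys} such that every derivative of $w$ is $O(\delta)$.}

We shall use the second equation of \eqref{sys} solved for $w$. The inverse of $G$ is $H(U)=(1-\gamma U)^{-1/\gamma}-1$, which is smooth with $H'>0$ for $U<1/\gamma$. Put $\eta=1/(3\gamma)$, and choose $0<\varepsilon_0\le1$ so that $|\bar v|\le1/2$ and $|G(\bar v)-h|\le\eta$ on $Q$ for $|\varepsilon|\le\varepsilon_0$. For $|p|\le\eta$ that equation is equivalent to
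\begin{equation}\label{F}
w=F(t,z,p):=H\big(G(\bar v)-h+p\big)-\bar v .
\end{equation}
On $Q\times[-\eta,\eta]$, every derivative of $F$ is bounded uniformly in $|\varepsilon|\le\varepsilon_0$, and
\begin{equation}\label{Fb}
\partial_pF\ge c>0,\qquad |(\partial_t^j\partial_z^iF)(t,z,p)|\le C(\delta+|p|)\quad(i,j\ge0).
\end{equation}
For $p=0$ the last inequality follows from $F(t,z,0)=-h\int_0^1H'(G(\bar v)-\theta h)\,d\theta$. For general $p$ it then follows from the mean value theorem.

\subsection{The discrete equations}

We replace \eqref{sys} by
\begin{equation}\label{dsys}
\left\{
\begin{array}{l}
\Lambda_nw_{tt}+p=0,\qquad p=G(\bar v+w)-G(\bar v)+h\qquad(z\in Z_n),\smallskip\\
w=w_t=0\quad\mbox{at }t=-1 .
\end{array}
\right.
\end{equation}
Since $\Lambda_n$ is invertible, this is an initial value problem for $n$ ordinary differential equations, with right-hand side smooth in the region $\bar v+w>-1$. It has a unique maximal solution, which is smooth in $t$. By uniqueness, $w=p=0$ for $t\le-1/2$. The following estimate is proved in Section \ref{est}.

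\begin{lemma}\label{key}
Let $k\ge2s+1$ and $B>0$. There is a constant $C(k,B)$, independent of $n$, of $|\varepsilon|\le\varepsilon_0$ and of $\tau\in(-1,T]$, with the following property. If the solution of \eqref{dsys} exists on $[-1,\tau]$ and satisfies there
\[
|p|_\infty\le\eta,\qquad|\partial_t^jp|_\infty\le B\quad(1\le j\le k),
\]
then it satisfies there
\[
|\partial_t^jp|_\infty+|\partial_t^jw|_\infty\le C(k,B)\,\delta\qquad(0\le j\le k+1).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

Put $k_0=2s+1$ and choose $0<\varepsilon_1\le\varepsilon_0$ with $C(k_0,\eta)\varepsilon_1^{K+1}\le\eta/2$. Let $|\varepsilon|\le\varepsilon_1$, and denote the solution of \eqref{dsys} by $w^n,p^n$.

\medskip\noindent\emph{Uniform bounds.} The inequalities $|\partial_t^jp^n|_\infty\le\eta$, $0\le j\le k_0$, hold for $t\le-1/2$. As long as they hold, Lemma \ref{key} improves them to $|\partial_t^jp^n|_\infty\le\eta/2$. Moreover $w^n_t$ stays bounded, and $\bar v+w^n$ stays in the compact subset $H([-2\eta,2\eta])$ of $(-1,\infty)$, so the solution can be continued. By continuity, the solution exists and satisfies these inequalities on all of $[-1,T]$.

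Now apply Lemma \ref{key} on $[-1,T]$ with $k=k_0,k_0+1,\dots$. Since $\delta\le1$, the constant obtained at each step can serve as $B$ in the next. No further restriction on $\varepsilon$ arises, and we obtain
\begin{equation}\label{all}
|\partial_t^jp^n|_\infty+|\partial_t^jw^n|_\infty\le C_j\delta\qquad\mbox{for all }j\ge0\mbox{ and }n\ge1 .
\end{equation}
The first step gives in particular $|w^n_{tt}|_\infty\le\eta/2$.

\medskip\noindent\emph{Passage to the limit.} Extend $p^n$ to $Q$ by the formula $p^n=-\Lambda_nw^n_{tt}$. By Proposition \ref{disc}(2) we have $|p^n|\le\eta/2$ on $Q$, so we may extend $w^n$ to $Q$ by $w^n=F(t,z,p^n)$. By \eqref{all} and Proposition \ref{disc}(2), each $\partial_t^jp^n$ is $O(\delta)$ and Lipschitz on $Q$, uniformly in $n$.

The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence along which $p^n$ converges to a function $p$, uniformly on $Q$ together with all its $t$-derivatives. Then $w^n$ converges in the same sense to $w=F(t,z,p)$. In the identity
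\[
p^n=-\Lambda_nw_{tt}-\Lambda_n(w^n_{tt}-w_{tt}),
\]
the last term tends to $0$ by Proposition \ref{disc}(2). For each $(t,z)$, the quantity $\Lambda_nw_{tt}$ is a Riemann sum for $\Lambda w_{tt}$, whose integrand is continuous. Hence $w,p$ solve \eqref{sys}.

\medskip\noindent\emph{Smoothness in $z$.} Say that a function on $Q$ is of class $\mathfrak E_m$ if its derivatives $\partial_z^i\partial_t^j$ exist, are continuous and are $O(\delta)$ for all $i\le m$ and all $j$. We have shown that $p$ is of class $\mathfrak E_0$. If $p$ is of class $\mathfrak E_m$, then so is $w=F(t,z,p)$, by the chain rule and \eqref{Fb}. By \eqref{Lam}, so is
\[
p_z(t,z)=\int_0^1\theta^\mu w_{tt}(t,\theta z)\,d\theta .
\]
Thus $p$ is of class $\mathfrak E_{m+1}$. By induction, $p$ and $w$ are smooth on $Q$ and all their derivatives are $O(\delta)$. The function \eqref{defy} is the required solution. $\square$

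\section{Uniform estimate for the discrete equations}\label{est}

It remains to prove Lemma \ref{key}. In this section all functions are defined on $[-1,\tau]\times Z_n$, and constants may also depend on $k$ and $B$. We write
\[
p_j=\partial_t^jp,\qquad w_j=\partial_t^jw,\qquad S_j=\delta+|p_0|+\dots+|p_j|,\qquad a=(\partial_pF)(t,z,p).
\]
By \eqref{Fb} and the hypothesis $|p_1|\le B$, we have $c\le a\le C$ and $|a_t|\le C$. Since $\Lambda_n$ does not depend on $t$, \eqref{dsys} gives
\begin{equation}\label{dj}
\Lambda_nw_{j+2}=-p_j\qquad(j\ge0).
\end{equation}

\subsection{The chain rule}

We claim that, pointwise,
\begin{equation}\label{chain}
|w_{j+1}-ap_{j+1}|\le CS_j\qquad(0\le j\le2k).
\end{equation}
Differentiate $w=F(t,z,p)$ in time $j+1$ times. One term is $ap_{j+1}$. Another is $(\partial_t^{j+1}F)(t,z,p)$, which is $O(S_0)$ by \eqref{Fb}. Every other term is a bounded derivative of $F$ times a product $p_{j_1}\cdots p_{j_l}$ with $l\ge1$ and
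\[
1\le j_1\le\dots\le j_l\le j,\qquad j_1+\dots+j_l\le2k+1 .
\]
Only the last index can exceed $k$. So all factors but the last are bounded by $B$, and the last is bounded by $S_j$. This proves \eqref{chain}. Since also $|w_0|\le CS_0$ by \eqref{Fb}, we get
\begin{equation}\label{wS}
|w_j|\le CS_j\qquad(0\le j\le2k).
\end{equation}

\subsection{The energy estimate}

Put
\[
E(t)=\sum_{j=0}^{2k}\Big((\Lambda_nw_{j+1}|w_{j+1})+(ap_j|p_j)\Big).
\]
Since $\Lambda_n$ is positive definite, $a\ge c$ and $\|1\|\le1$, we have $\|S_{2k}\|^2\le C(\delta^2+E)$. By the symmetry of $\Lambda_n$, \eqref{dj} and \eqref{chain},
\[
\frac{dE}{dt}=\sum_{j=0}^{2k}\Big(2\,(p_j\,|\,ap_{j+1}-w_{j+1})+(a_tp_j|p_j)\Big)\le C\|S_{2k}\|^2\le C(\delta^2+E).
\]
As $E(-1)=0$, Gronwall's inequality gives $E\le C\delta^2$ on $[-1,\tau]$. Therefore
\begin{equation}\label{L2}
\|S_{2k}\|\le C\delta .
\end{equation}

\subsection{The pointwise estimate}

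The matrix $\Lambda_n$ has nonnegative entries. So \eqref{dj} and \eqref{wS} give $|p_i|\le\Lambda_n|w_{i+2}|\le C\Lambda_nS_{i+2}$ for $i\le2k-2$. Summing over $i\le j$, we find
\[
S_j\le\delta+C\Lambda_nS_{j+2}\qquad(0\le j\le2k-2).
\]
Apply this $s$ times, using $\Lambda_n1\le1$. By Proposition \ref{disc}(3) and \eqref{L2},
\[
S_{2k-2s}\le C\delta+C\Lambda_n^sS_{2k}\le C\delta+C\|S_{2k}\|\le C\delta .
\]
Since $k\ge2s+1$, we have $2k-2s\ge k+1$. Hence $S_{k+1}\le C\delta$, and \eqref{wS} gives the same bound for $|w_0|,\dots,|w_{k+1}|$. This proves Lemma \ref{key}, and with it Theorem \ref{main}. $\square$

\end{document}
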